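\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bG}{\mathbb{G}}\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Tr}{Tr}
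\DeclareMathOperator{\St}{St}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}

\title[Birational classification of tori for dihedral extensions]
{Birational classification of norm one tori and other tori
for dihedral extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hoshi and Yamasaki solved the rationality problem, up to stable equivalence,
for norm one tori split by a dihedral extension $L/k$ of degree $2n$.
We work up to birational equivalence itself and allow arbitrary tori,
rational or not.
For every $n$, two norm one or multinorm one tori split by $L$ are birational
if and only if they are stably birational and have the same dimension.
When $n$ has at most two prime divisors, the same holds for all tori split by
$L$ for which certain ideal classes vanish.
The birational classes of these tori are determined by the dimension and the
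unramified Brauer groups, and form a free commutative monoid of rank $4^s-2s$,
where $2^s$ is the $2$-part of $n$.
In particular, for such $n$ every stably rational torus split by $L$ is rational.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{seInt}

Let $k$ be a field. We write $X\approx Y$ when two integral $k$-varieties are
birational over $k$, and call them stably birational when
$X\times\bP^a\approx Y\times\bP^b$ for some $a,b$.
Zariski's cancellation problem asks whether stably birational varieties of the
same dimension are birational. In general they are not, by
Beauville, Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{BCTSSD85}.

For algebraic tori, stable birational equivalence is a question about Galois
lattices (Theorem \ref{th2-1}). No such translation is available for birational
equivalence. Voskresenskii's conjecture \cite[Section 6.2]{Vos98}, that stably
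rational tori are rational, is one special case of the cancellation problem.
There are two classical results on all tori with a given splitting field.
If the field is cyclic, Chistov \cite{Chi76} decomposed every torus birationally
into standard factors. Together with a theorem of Klyachko \cite{Kly88}, this
proves the conjecture when the degree has at most two prime divisors.
If the field is biquadratic, Kunyavskii \cite{Kun78} showed that every torus is
birational to the product of an affine space and a power of one fixed torus of
dimension $3$.

For a finite \'etale $k$-algebra $K$, the kernel $R^{(1)}_{K/k}(\bG_m)$ of the
norm $R_{K/k}(\bG_m)\to\bG_m$ is called a multinorm one torus, and a norm one
torus if $K$ is a field. Throughout the paper, $L/k$ is a Galois extension with
group
\[
G=D_n=\langle x,y\mid x^n=y^2=1,\ yxy^{-1}=x^{-1}\rangle,\qquad
n=2^sn'\geq 2,\quad n'\text{ odd}.
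\]
Let $K$ be the fixed field of a non-central involution.
For odd $n$ the torus $R^{(1)}_{K/k}(\bG_m)$ is stably rational
(Endo \cite[Theorem 3.1]{End11}).
Hoshi and Yamasaki \cite[Theorem 1.1]{HY24} proved that it is not retract
rational if $n\equiv 0\pmod 4$, and that it becomes rational after
multiplication by a rational torus of dimension $n+2$ if $n\equiv 2\pmod 4$.
Hasegawa, Kanai and Oki \cite{HKO25}, \cite{HKO26} then determined which
multinorm one tori split by $L$ are stably rational.
Other tori with dihedral splitting fields are studied in \cite{HKY} and
\cite{EK17}, and tori of dimensions $3$ and $4$ are classified in \cite{HY}.
All of these answers are up to stable equivalence.

We solve the cancellation problem for these norm one and multinorm one tori,
and for a much larger class. Let $T$ be a torus split by $L$, and let $F$
represent its flabby class. We use two stable birational invariants.
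\begin{itemize}
\item The \emph{Brauer system} $\cB(T)$ is the functor $P\mapsto\Ext^1_G(P,F)$
on permutation $G$-lattices. By \cite{Yos83} it amounts to the groups
$H^1(H,F)$ $(H\leq G)$ with their restriction, corestriction and conjugation
maps. Here $H^1(H,F)$ is the algebraic unramified Brauer group of $T$ over
$L^H$, modulo constants.
\item For $d\mid n$ with $d\geq3$, put $R_d=\bZ[\zeta_d+\zeta_d^{-1}]$ and
$W_d=\bZ[\zeta_d]$, where $x$ acts by $\zeta_d$ and $y$ by complex conjugation.
Let $c_d(T)\in{\rm Cl}(R_d)$ be the Steinitz class of the projective
$R_d$-module $\Hom_G(F,W_d)$.
\end{itemize}
We call $T$ \emph{principal} if all $c_d(T)$ vanish.
Stably rational tori are principal, and so are all multinorm one tori
(Proposition \ref{prop3-3}). Every torus is principal if the rings $R_d$ have
class number one, for instance if $n\leq70$ \cite{Lin82}.

\begin{theorem}\label{mainth}
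Let $T$ and $T'$ be principal $k$-tori split by $L$.
Assume one of the following:\\
{\rm (a)} each of $T$ and $T'$ is isogenous to a multinorm one torus;\\
{\rm (b)} $T$ and $T'$ are isogenous;\\
{\rm (c)} $n$ has at most two prime divisors.\\
Then the following conditions are equivalent:\\
{\rm (i)} $T$ and $T'$ are birational over $k$;\\
{\rm (ii)} $T$ and $T'$ are stably birational over $k$, and $\dim T=\dim T'$;\\
{\rm (iii)} $\cB(T)\simeq\cB(T')$ and $\dim T=\dim T'$.
\end{theorem}

For norm one and multinorm one tori no hypothesis remains.

\begin{corollary}\label{cor1-2}
For every $n$, two multinorm one tori split by $L$ are birational if and only
if they are stably birational and have the same dimension.
If $K$ is the fixed field of a non-central involution and $K_0$ is its subfield
of degree $2^s$ over $k$, then
\[
R^{(1)}_{K/k}(\bG_m)\approx R^{(1)}_{K_0/k}(\bG_m)\times\bG_m^{\,n-2^s}.
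\]
\end{corollary}

The first factor on the right has dimension at most $1$ if $s\leq1$, and is not
retract rational if $s\geq2$ by \cite[Theorem 2.1]{End11}.
We thus recover both parts of \cite[Theorem 1.1]{HY24}, without the auxiliary
torus. Next, let $\Theta_d$ denote the torus with character lattice $W_d$.

\begin{corollary}\label{cor1-3}
Suppose that $n$ has at most two prime divisors, and let $T$ be any torus split
by $L$. Then $T$ is rational if and only if it is stably rational, if and only
if it is principal and $H^1(H,F)=0$ for all $H\leq G$.
For arbitrary $n$, Voskresenskii's conjecture holds for the tori split by $L$
if and only if $\Theta_d$ is rational for every $d\mid n$ with at least three
prime divisors.
\end{corollary}

The classification can be put in a normal form.
Let $r_d(T)$ be the multiplicity of $\zeta_d$ as an eigenvalue of $x$ on the
character lattice of $T$.

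\begin{theorem}\label{th1-4}
There are $4^s-2s-1$ principal tori $S_j$ split by $L$ such that every
principal torus $T$ split by $L$ satisfies
\[
T\approx\prod_jS_j^{\,a_j}\times\prod_d\Theta_d^{\,r_d(T)}\times\bG_m^{\,a}
\]
for unique integers $a_j,a\geq0$. Here $d$ runs over the divisors of $n$ with
at least three prime divisors.
In particular, if $n$ has at most two prime divisors, the birational classes of
principal tori split by $L$ form a free commutative monoid of rank $4^s-2s$.
\end{theorem}

For $n=2$ this is the normal form of Kunyavskii \cite{Kun78}.
For the dihedral groups of order $8$ and $16$ there are $11$ and $57$ tori $S_j$.

\begin{remark}
We do not decide cancellation for non-principal tori, nor the rationality of
$\Theta_d$ when $d$ has three or more prime divisors.
Both difficulties are already present for cyclic splitting fields.
Indeed, over $L^{\langle x\rangle}$ the torus $\Theta_d$ becomes the cyclotomic
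torus in a problem of Voskresenskii (see the last section of \cite{Kun07}).
\end{remark}

Section \ref{sePre} collects the known results that we use.
Section \ref{seProof} proves Theorem \ref{mainth} and its corollaries.
After a reduction to $n=2^s$, we write two stably birational tori as quotients
of one torus by quasi-trivial subtori. We then exchange the factors of these
subtori one at a time, and show that each exchange is realized by a birational
map. The appendix, Section \ref{seApp}, lists the Brauer systems and proves
Theorem \ref{th1-4}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sePre}

The field $k$ is infinite, because $G$ is not cyclic.
For a $G$-lattice $M$, we write $M^\circ$ for its dual, $T_M$ for the torus
with character lattice $M$, and $L(M)$ for the function field of $T_M$ over $L$.
For a finite $G$-set $X$, let $I_X$ be the augmentation kernel of $\bZ[X]$.
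Its dual $J_X=\bZ[X]/\bZ\sum_{\xi\in X}\xi$ is the character lattice of the
multinorm one torus attached to $X$.

The lattices $\bZ[X]$ are called \emph{permutation}, and their direct summands
\emph{invertible}. A lattice $M$ is \emph{coflabby} if $H^1(H,M)=0$ for all
$H\leq G$, and \emph{flabby} if $M^\circ$ is coflabby.
Every $M$ fits in an exact sequence $0\to M\to P\to F\to0$ with $P$ permutation
and $F$ flabby. The class $[M]^{fl}$ of $F$, up to adding permutation lattices,
depends only on $M$. It is the \emph{flabby class} of $M$ and of $T_M$.

\begin{theorem}[{Endo and Miyata \cite[Theorem 1.6]{EM73},
Voskresenskii \cite[Theorem 2]{Vos74}}]\label{th2-1}
The tori $T_M$ and $T_{M'}$ are stably birational if and only if
$[M]^{fl}=[M']^{fl}$.
\end{theorem}

\begin{theorem}\label{th2-2}
{\rm (i) (Colliot-Th\'el\`ene and Sansuc \cite[Lemma 0.6]{CTS87})}
Every lattice embeds in a coflabby lattice with permutation cokernel.\\
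{\rm (ii) (Endo and Miyata \cite[Theorem 1.5]{EM75})}
Over a cyclic group, every coflabby lattice is invertible.\\
{\rm (iii) (Endo and Miyata \cite[Theorem 2.1]{EM82})}
Over $D_{2^s}$, every lattice which is both flabby and coflabby is invertible.
\end{theorem}

\begin{theorem}[{Klyachko \cite{Kly88}, see also \cite{FG17}}]\label{th2-3}
Let $X$ and $X'$ be finite Galois sets of coprime cardinalities over an
infinite field. Then the torus with character lattice $I_X\otimes I_{X'}$ is
rational.
\end{theorem}

Let $0\to M'\to M\to M''\to0$ be an exact sequence of $G$-lattices.
The generic fibre of $T_M\to T_{M'}$ is a torsor under $T_{M''}$.
Up to a universal sign, its class in
\[
H^1(k(T_{M'}),T_{M''})=\Ext^1_G(M'',L(M')^\times)
\]
is the image of the extension class under $M'\to L(M')^\times$.
We call it the \emph{generic class} of the sequence.
We use three standard facts.
\begin{itemize}
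\item[(G1)] If two sequences have the same $M'$, and their generic classes
correspond under an isomorphism of the quotients, then the middle tori are
birational. In particular $T_M\approx T_{M'}\times T_{M''}$ if the generic
class vanishes.
\item[(G2)] $\Ext^1_H(P,L(M')^\times)=0$ for $H\leq G$ and every permutation
$H$-lattice $P$, by Shapiro's lemma and Hilbert's Theorem 90.
\item[(G3)] For a surjection $X\to X'$ of $G$-sets, the tori of $\bZ[X]$ and of
$\Ker(\bZ[X]\to\bZ[X'])$ are rational. They are open in Weil restrictions of
affine and projective spaces respectively.
\end{itemize}

Write $\St_d(M)\in{\rm Cl}(R_d)$ for the Steinitz class of $\Hom_G(M,W_d)$, in
additive notation. Thus $c_d(T_M)=\St_d(F)$.
Part (i) of the next lemma shows that this depends only on $[M]^{fl}$.

\begin{lemma}\label{lem2-4}
{\rm (i)} $\St_d$ vanishes on permutation lattices.\\
{\rm (ii)} If $n=2^s$, then $\St_d(M)$ depends only on $M[\frac12]$ and is
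additive in short exact sequences, and $c_d(T_M)=-\St_d(M)$.
Moreover, $T_M$ is principal if and only if $M[\frac12]$ is a direct sum of
modules of rank one and modules $W_d[\frac12]$.
\end{lemma}

\begin{proof}
(i) We have $W_d=R_d\oplus R_d\zeta_d$. The fixed modules of $y$ and $xy$ are
$R_d$ and $R_d(1+\zeta_d)$. So $\Hom_G(\bZ[G/H],W_d)=W_d^H$ is free over $R_d$
for every $H$.

(ii) The prime of $R_d$ above $2$ is principal, so
${\rm Cl}(R_d)={\rm Cl}(R_d[\frac12])$. The ring $\bZ[\frac12][G]$ is a product
of copies of $\bZ[\frac12]$ and of the matrix rings
$\End_{R_d}(W_d)[\frac12]$. The assertions follow from (i), Morita equivalence
and Steinitz's theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{mainth}}\label{seProof}

\subsection*{Step 1. Reduction to a $2$-group}
Let $C$ be the subgroup of order $n'$ of $\langle x\rangle$.
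This step adapts the decomposition known for cyclic groups
\cite{EM75}, \cite{Chi76}.

\begin{lemma}\label{lem3-1}
Let $p\mid n$ be a prime, and let $M'$ be the kernel on $M$ of the norm element
of $\langle x^{n/p}\rangle$. If $p=2$, assume that $M^C=0$.
Then $T_M\approx T_{M'}\times T_{M/M'}$.
\end{lemma}

\begin{proof}
Put $M''=M/M'$, and let $\alpha$ be the generic class.
The norm element gives a $G$-map $M''\to M$ lifting multiplication by $p$.
Hence $p\alpha=0$.

Let $S$ be the Sylow $p$-subgroup of $\langle x\rangle$.
As an $S$-lattice, $M'$ is a direct summand of a free
$\bZ[\zeta_{|S|}]$-module, and $\bZ[\zeta_{|S|}]$ embeds in $\bZ[S]$ with
permutation cokernel. By (G2), the map $M'\to L(M')^\times$ therefore factors
$S$-equivariantly through a free $\bZ[S]$-module.
Since $\Ext^1_S(M'',\bZ[S])=0$, the restriction of $\alpha$ to $S$ vanishes.
For odd $p$ this gives $\alpha=0$.

For $p=2$ it shows that the restriction ${\rm res}\,\alpha$ to
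$\langle x\rangle$ vanishes. Let $t$ generate $C$.
As $\sum_{j<n'}t^j$ kills $M''$, the operator $\theta=n'(1-t)^{-1}$ is an
$\langle x\rangle$-endomorphism of $M''$. It satisfies
$\theta+y\theta y^{-1}=n'$. Hence
$n'\alpha={\rm cor}(\theta^*{\rm res}\,\alpha)=0$, and again $\alpha=0$.
\end{proof}

Apply the lemma to $M$, then to the $D_{n/p}$-lattice $M/M'$, and so on.
This separates the eigenvalues of $x$ according to the $p$-parts of their orders.
Do this for each odd prime in turn, on all the pieces obtained so far.
Finally do it for $p=2$, on all the pieces except the one with trivial
$C$-action. The result is a filtration of $M$. Its terms are the intersections
of $M$ with sums of isotypic components of $M\otimes\bQ$, whose types do not
depend on $M$.

The top quotient $M^{(2)}$ is the largest torsion-free quotient of $M$ on which
$C$ acts trivially. The other quotients are lattices $M_d$ killed by the
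cyclotomic polynomial $\Phi_d(x)$, where $d$ runs over the set $\Delta$ of
divisors of $n$ which are not powers of $2$. We obtain
\begin{equation}\label{eqdec}
T_M\approx T_{M^{(2)}}\times\prod_{d\in\Delta}T_{M_d}.
\end{equation}

\begin{lemma}\label{lem3-2}
Let $d\in\Delta$.\\
{\rm (i)} $\Theta_d$ is stably rational. It is rational if $d$ has at most two
prime divisors.\\
{\rm (ii)} If $\Phi_d(x)M=0$, then $c_e(T_M)=-\St_e(M)$ for all $e$.
If moreover $\St_d(M)=0$, then $T_M$ is birational to a power of $\Theta_d$.
\end{lemma}

\begin{proof}
Put $\delta_d=\zeta_d-\zeta_d^{-1}$ and $W_d^-=\delta_dW_d$.
This is the twist of $W_d$ by the sign character with kernel $\langle x\rangle$.
The element $\delta_d$ generates the different of $W_d/R_d$.
It is a prime element if $d=p^a$ or $2p^a$, and a unit otherwise.
In the latter case $W_d^-=W_d$.

(i) Suppose that $d$ has at most two prime divisors, and let $d_0$ be their
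product. Then $W_d$ is induced from
$\bZ[\zeta_{d_0}]=\bigotimes_{p\mid d}\bZ[\zeta_p]$.
For odd $p$, the lattice $\bZ[\zeta_p]$ is the sign twist of
$I_{\bZ/p}\simeq(1-\zeta_p)\bZ[\zeta_p]$.
Also, every lattice of rank one is $I_{X'}$ with $|X'|=2$.
So $W_d$ and $W_d^-$ are induced from lattices $I_X\otimes I_{X'}$ with $|X|$
and $|X'|$ distinct primes. By Theorem \ref{th2-3}, their tori are Weil
restrictions of rational tori, hence rational.
It follows that $T_{W_d^-}\approx\Theta_d$ for every $d\in\Delta$.

For general $d$, apply \eqref{eqdec} to the permutation lattice
$M=\bZ[x]/(x^d-1)$. Then $M^{(2)}$ is permutation.
For $e\mid d$ in $\Delta$, the lattice $M_e$ is generated over $\bZ[x]$ by the
class $v$ of a product of cyclotomic polynomials, so that $yv=(-1)^ix^jv$ for
some $i,j\geq 0$. Thus $M_e\simeq\delta_e^i(1+\zeta_e^{-1})^jW_e$.
Since $1+\zeta_e^{-1}$ divides $\delta_e$ and $\delta_e^2\in R_e$, we get
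$M_e\simeq W_e$ or $W_e^-$. By induction on $d$, the torus $\Theta_d$ is stably
rational.

(ii) The trace $W_d\to R_d$ is onto, because $\zeta_d+\zeta_d^{-1}$ is prime
to $2$. So $W_d$-linear splittings can be averaged, and every short exact
sequence of $G$-lattices killed by $\Phi_d(x)$ splits.
Hence $M$ is a direct sum of $y$-stable fractional ideals.
These have the form $\fa W$, with $\fa$ a fractional ideal of $R_d$ and
$W\in\{W_d,W_d^-\}$, and $\Hom_G(\fa W,W_d)=\fa^{-1}$.

Given two summands $\fa W$ and $\fb W'$, we may scale them so that
$\fb W'\subset W$ and $\fa$ is integral and prime to the index.
The exact sequence $0\to\fa\fb W'\to\fa W\oplus\fb W'\to W\to0$ then gives
$\fa W\oplus\fb W'\simeq W\oplus\fa\fb W'$.
So if $\St_d(M)=0$, then $M$ is a sum of copies of $W_d$ and $W_d^-$.
This proves the second assertion.

For the first, we may take $M=\fa W$ with $\fa$ integral and prime to $|G|$.
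The kernel $E$ of a surjection $\bZ[G]\to W/\fa W$ is projective, and the fibre
product of $W$ and $\bZ[G]$ gives $M\oplus\bZ[G]\simeq W\oplus E$.
By (i), $c_e(T_M)=c_e(T_E)=-\St_e(E)=-\St_e(M)$.
\end{proof}

\begin{proposition}\label{prop3-3}
{\rm (i)} If $T=T_M$ is principal, then so is $T_{M^{(2)}}$, and
\[
T\approx T_{M^{(2)}}\times\prod_{d\in\Delta}\Theta_d^{\,r_d(T)}.
\]
{\rm (ii)} A multinorm one torus $T$ split by $L$ is principal, and
$\prod_{d\in\Delta}\Theta_d^{\,r_d(T)}$ is rational.
\end{proposition}

\begin{proof}
By \eqref{eqdec} and Lemmas \ref{lem2-4} and \ref{lem3-2}, the class $c_d(T_M)$
equals $-\St_d(M_d)$ for $d\in\Delta$ and $-\St_d(M^{(2)})$ otherwise.
This gives (i).

For (ii), we compare $J_X$ with $\bZ[X]$, whose torus is principal.
Let $v\in\bZ[X]$ map into a proper term of the filtration of $J_X$.
Then $(x-1)v$ lies in the corresponding term for $\bZ[X]$.
So for $d\in\Delta$ the injection $\bZ[X]_d\to(J_X)_d$ has cokernel killed by
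$(1-\zeta_d)(1-\zeta_d^{-1})$. This is a unit or a prime element of $R_d$, so
the two lattices have the same $\St_d$.
The surjection $\bZ[X]^{(2)}\to J_X^{(2)}$ has $G$-trivial kernel, so it also
preserves every $\St_d$. Hence $T$ is principal.

Finally, the torus of $M=\Ker(\bZ[X]\to\bZ[X/C])$ is rational by (G3).
It has $M^{(2)}=0$, and the same $r_d$ as $T$ for $d\in\Delta$.
Applying (i) to it proves the last assertion.
\end{proof}

\subsection*{Step 2. Localization at $2$}
In Steps 2--4 we replace $G$ by $G/C$ and $L$ by $L^C$. So $n=2^s$, where $s=0$
is allowed. We call a lattice principal if its torus is.
Put $A=\bZ_{(2)}$. The ring $A[G]$ is local with residue field $\bF_2$.

A \emph{model} of an $A[G]$-lattice $\cM$ is a principal $G$-lattice $M$ with
$M\otimes A=\cM$. Models exist: intersect $\cM$ with a
$\bZ[\frac12][G]$-lattice of the form given in Lemma \ref{lem2-4} (ii).
We show that all models of $\cM$ have birational tori.
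The use of automorphisms of a torus to identify its torsors goes back to
Roquette \cite{Roq64}. The arithmetic input is classical (compare \cite{FKW74}).

\begin{lemma}\label{lem3-4}
Let $R=R_d$, where $d\geq4$ is a power of $2$, and let
$\widehat R=R\otimes\bZ_2$. Then $R^\times$ and $3$ generate a dense subgroup
of $\widehat R^\times$.
\end{lemma}

\begin{proof}
Let $E$ be the fraction field of $R$, and let $E'$ be its maximal totally real
abelian pro-$2$ extension unramified outside $2$.
By class field theory, the pro-$2$ group
$\widehat R^\times/\overline{R^\times}$ embeds in $\Gal(E'/E)$.
The extension $E'/\bQ$ is Galois and pro-$2$, and its only quadratic subfield
is $\bQ(\sqrt2)$. So it is procyclic, and equals the cyclotomic
$\bZ_2$-extension. In $\Gal(E'/\bQ)=\bZ_2^\times/\{\pm1\}$ the embedding is
given, up to inversion, by the norm. The norm $3^{[E:\bQ]}$ of $3$ is a
topological generator of $\Gal(E'/E)$.
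\end{proof}

The groups $\Ext^1_G(M'',-)$ are killed by $|G|$ when $M''$ is a lattice, so
they are unchanged by tensoring with $A$. This has two consequences.
First, $\Ext^1_G(M'',L(M')^\times)$ is a functor of $M''\otimes A$.
Second, every short exact sequence of $A[G]$-lattices comes from a sequence of
models, in which the two ends can be prescribed.

\begin{lemma}\label{lem3-5}
If $M_1$ and $M_2$ are models of $\cM$, then $T_{M_1}\approx T_{M_2}$.
\end{lemma}

\begin{proof}
We have $M_i=\cM\cap M_i[\frac12]$, and $M_i[\frac12]$ is the direct sum of its
isotypic components. Changing one component at a time, we may assume that
$M_1[\frac12]$ and $M_2[\frac12]$ differ in only one.
Then $M_1$ and $M_2$ have the same intersection $M'$ with the sum of the other
components. The quotients $M_i''=M_i/M'$ are models of one nonzero isotypic
lattice $\cM''$, and the two generic classes agree.
Put $R=R_d$ if $\cM''$ has the type of $W_d$, and $R=\bZ=R_4$ if its type has
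rank one. Let $E$ be the fraction field of $R$, so that
${\rm Aut}_G(\cM''\otimes\bQ)\simeq\GL_r(E)$. We claim:
\begin{enumerate}
\item $\cM''$ is a direct sum of lattices induced from lattices of rank one;
\item the group $\Gamma=1+2\End_G(\cM'')$ contains an element of determinant
$-3$.
\end{enumerate}

Both are clear if the type has rank one. Otherwise $\cM''$ is a free module
over the discrete valuation ring $\cO=A[\zeta_d]$, which has uniformizer
$\pi=1-\zeta_d$ and residue field $\bF_2$.
If $yv\not\equiv v\pmod\pi$ for some $v$, then $\cO v\oplus\cO yv$ is an
$\cO$-direct summand. It is even a $G$-summand: if $\rho$ is an $\cO$-linear
projection onto $\cO v$ killing $yv$, then $\rho+y\rho y$ is a $G$-retraction.
After splitting off such summands, every $v$ satisfies $v-yv=\pi w$ for some
$w$. Then $yw=\zeta_dw$, and $y$ fixes $v-w$. So the remaining summand has an
$\cO$-basis of vectors $v$ with $yv=v$ or $yv=\zeta_dv$.
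Each summand $\cO v$ or $\cO v\oplus\cO yv$ has an $A$-basis permuted by $G$ up
to sign, which proves (1). For (2), act on a single summand, by $v\mapsto-3v$
in the first case and by $v\mapsto v+2yv$ in the second.

By (1), Shapiro's lemma and (G2), the generic class is killed by $2$.
So $\Gamma$ fixes it. By (G1) it suffices to find $g\in\Gamma$ with
$gM_1''=M_2''$.

Both lattices are principal. So ${\rm Aut}_G(M_1''[\frac12])=\GL_r(R[\frac12])$
in a suitable basis, and some $g_0\in\GL_r(E)$ maps $M_1''[\frac12]$ onto
$M_2''[\frac12]$. Put $\widehat E=E\otimes\bQ_2$.
The closure $\widehat\Gamma$ is an open subgroup of $\GL_r(\widehat E)$.
By (2) and Lemma \ref{lem3-4} we have
$\det\widehat\Gamma\cdot R[\frac12]^\times=\widehat E^\times$.
Moreover $\SL_r(R[\frac12])$ is dense in $\SL_r(\widehat E)$, as one sees with
elementary matrices. Therefore $g_0=gh$ with $g\in\widehat\Gamma$ and
$h\in\GL_r(R[\frac12])$. Then $g\in\widehat\Gamma\cap\GL_r(E)=\Gamma$ and
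$gM_1''=M_2''$.
\end{proof}

For $A[G]$-lattices we may now write $\cM\succeq\cM'$ if their models satisfy
$T_M\approx T_{M'}\times\bG_m^{\,r}$ for some $r\geq0$.
This relation is transitive. By (G1)--(G3),
\begin{equation}\label{eqperm}
\cM\succeq\Ker f\quad\text{for every surjection }f:\cM\to A[X].
\end{equation}

\subsection*{Step 3. The exchange lemma}
A \emph{pair} $(H,\lambda)$ on $\cM$ consists of a subgroup $H$ and an
$H$-invariant linear form $\lambda\in\cM^\circ=\Hom_A(\cM,A)$.
It is the same thing as the $G$-map
\[
\cM\to A[G/H],\qquad v\mapsto\sum_{gH}\lambda(g^{-1}v)\,gH.
\]
Its \emph{weight} is $[G:H]$. Its \emph{symbol} is the class of
$\Tr_H^G\lambda=\sum_{gH}g\lambda$ in the $\bF_2$-space
$(\cM^\circ)^G/2(\cM^\circ)^G$. Thus the symbol is the composite of the above
map with the augmentation modulo $2$.
A finite family $\cF$ of pairs defines a map $f_\cF$ from $\cM$ to a
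permutation lattice. By Nakayama's lemma, $f_\cF$ is surjective if and only if
the symbols are linearly independent.

\begin{lemma}\label{lem3-6}
Let $(H,\lambda)$ and $(H',\lambda')$ be pairs on $\cM$ with the same nonzero
symbol, and let $f$ and $f'$ be the associated maps.
Then $\Ker f\succeq\Ker f'$ in each of the following cases:\\
{\rm (i)} $H=H'$ and $\lambda'-\lambda=\Tr_Z^H\eta$, where
$Z=H\cap\langle x\rangle$ and $\eta\in(\cM^\circ)^Z$;\\
{\rm (ii)} $|H|=|H'|$ and $H\leq\langle x\rangle$;\\
{\rm (iii)} $|H|>|H'|$.
\end{lemma}

\begin{proof}
(i) Let $h:\cM\to A[G/Z]$ be the map of $(Z,\eta)$, and let
$\pi:A[G/Z]\to A[G/H]$ be the projection. Then $f'=f+\pi h$.
The symbol of $(Z,\eta)$ is zero, so $h$ maps into the radical.

Let $\cM'$ be the kernel of the norm element of the normal subgroup $Z$.
The maps $f,f',h$ induce maps $\bar f,\bar f',\bar h$ on the
$A[G/Z]$-lattice $\cM''=\cM/\cM'$.
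Choose $\sigma:A[G/Z]\to\cM''$ with $\bar f\sigma=\pi$.
By Nakayama's lemma, $\varphi=1+\sigma\bar h$ is an automorphism of $\cM''$.
Since $\bar f\varphi=\bar f'$, it maps $\Ker\bar f'$ onto $\Ker\bar f$.

Fix a model of $\cM'$, and let $\alpha$ be the generic class of
$0\to\cM'\to\cM\to\cM''\to0$. By (G2) we have $\sigma^*\alpha=0$, so
$\varphi^*\alpha=\alpha$. Now $\Ker f$ and $\Ker f'$ are extensions of
$\Ker\bar f$ and $\Ker\bar f'$ by $\cM'$, and their generic classes are the
restrictions of $\alpha$. Choose models of the two quotients which correspond
under $\varphi$, and apply (G1).

\smallskip
(ii) If $H'\leq\langle x\rangle$, then $H'=H$ and (i) applies.
So assume that $H'$ contains a reflection. Put $X=G/H$, $X'=G/H'$ and
\[
\cM_0=\Ker f\cap\Ker f',\qquad\cD=\cM/(\Ker f+\Ker f').
\]
We have surjections $a:A[X]\to\cD$ and $a':A[X']\to\cD$, and
$\cM/\cM_0=A[X]\times_\cD A[X']$. The symbols are equal, so $\cD\neq0$.
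Hence the generator $a'(H')$ of $\cD$ is the image under $a$ of a unit of the
local ring $A[G/H]$. After composing $f$ with an automorphism of $A[X]$, which
does not change its kernel, we may assume that $a(H)=a'(H')$.
This element is fixed by $HH'$. Let $D\subset\cD$ be the $\bZ[G]$-module which
it generates.

The module $D[\frac12]$ is a torsion-free quotient of $\bZ[\frac12][X']$, and
$\bQ[X']$ is multiplicity free. So $D[\frac12]$ is a sum of isotypic components
of $\bZ[\frac12][X']$. By Lemma \ref{lem2-4}, the lattice
$M''=\bZ[X]\times_D\bZ[X']$ is principal, so it is a model of $\cM/\cM_0$.
Choose a sequence of models $0\to M_0\to M\to M''\to0$.
The kernels $M_1$ and $M_1'$ of $M\to\bZ[X]$ and $M\to\bZ[X']$ are models of
$\Ker f$ and $\Ker f'$.

Put $k_0=k(T_{M_0})$ and $L_0=L(M_0)$. Let $V$, $V_1$ and $V_1'$ be the generic
fibres of $T_M$, $T_{M_1}$ and $T_{M_1'}$ over $T_{M_0}$.
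We construct a subvariety of $V$ which maps birationally to both $V_1$ and
$V_1'$. The ring $L_0[V]$ is a direct sum of $L_0$-lines $\cL_w$ $(w\in M'')$
with $g\cL_w=\cL_{gw}$. A splitting of $M\to M''$ as abelian groups gives
identifications over $L_0$
\[
V=(\bG_m^X\times\bG_m^{X'})/\mu,\qquad V_1'=\bG_m^X/\mu,\qquad
V_1=\bG_m^{X'}/\mu.
\]
Here $\mu$ is the diagonalizable group scheme with character group $D$.
It acts on the coordinates $u_\xi$ and $v_{\xi'}$ through $a(\xi)$ and
$a'(\xi')$, and it acts freely on each factor.

Let $\Omega$ be the set of $(\xi,\xi')\in X\times X'$ whose two entries have
the same image in $G/HH'$. Then $\Omega\subset M''$, and
$\cL_{(\xi,\xi')}=L_0\,u_\xi/v_{\xi'}$. Consider a $G$-invariant element
\[
\bigl(c_{\xi'\xi}\,u_\xi/v_{\xi'}\bigr)_{(\xi,\xi')\in\Omega}
\in\bigoplus_{w\in\Omega}\cL_w .
\]
The matrix $c=(c_{\xi'\xi})$ is block diagonal, and its blocks are square
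because $|H|=|H'|$. By Galois descent, the invariant elements form a
$k_0$-structure on this $L_0$-space. Since $k_0$ is infinite, we can choose one
with $c$ invertible. The equations
\[
\sum_\xi c_{\xi'\xi}\,u_\xi/v_{\xi'}=1\qquad(\xi'\in X')
\]
are permuted by $G$, so they define a closed $k_0$-subscheme $\Sigma$ of $V$.
Over $L_0$ it is the quotient by $\mu$ of the graph $v=cu$.
Both projections of this graph are $\mu$-equivariant dense open immersions.
Hence $\Sigma\to V_1$ and $\Sigma\to V_1'$ are dense open immersions, and
$T_{M_1}\approx T_{M_1'}$.

\smallskip
(iii) Since $|H\cap\langle x\rangle|\geq|H|/2\geq|H'|$, there is a subgroup
$Z\leq H\cap\langle x\rangle$ with $|Z|=|H'|$.
On $\cM\times_{A[G/H]}A[G/Z]$, let $\tilde f$ be the second projection, and let
$\tilde f'$ be the first projection followed by $f'$.
These maps have the same nonzero symbol, and $\Ker\tilde f\simeq\Ker f$.
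So $\Ker f\succeq\Ker\tilde f'$ by (ii).

The sequence $0\to I\to A[G/Z]\to A[G/H]\to0$ pulls back along $f$ to
\[
0\to I\to\Ker\tilde f'\to\Ker f'\to0.
\]
Its generic class is therefore zero by (G2), and the torus of $I$ is rational
by (G3). Hence $\Ker\tilde f'\succeq\Ker f'$.
\end{proof}

\subsection*{Step 4. Cancellation for $n=2^s$}
For $0\leq i\leq s$ put
\[
Z_i=\langle x^{2^i}\rangle,\qquad H_i=\langle Z_i,y\rangle,\qquad
H_{-i}=\langle Z_i,xy\rangle.
\]
Every subgroup of $G$ is conjugate to a term of the sequence
\begin{equation}\label{eqlist}
Z_s,\ H_s,\ H_{-s},\ Z_{s-1},\ H_{s-1},\ H_{-(s-1)},\ \ldots,\
Z_1,\ H_1,\ H_{-1},\ Z_0,\ H_0=G,
\end{equation}
along which the index does not increase.

Let $\cN$ be the localization of a coflabby $G$-lattice, and put $Y=\cN^\circ$
and $U=Y^G/2Y^G$. A \emph{frame} is a family of pairs on $\cN$ whose symbols
form a basis of $U$. We build a frame $\cF_0$ by running through
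\eqref{eqlist}. For each subgroup in turn, we adjoin as many pairs with that
subgroup as possible, keeping the symbols independent.
Let $Q\subset Y$ be the $A[G]$-module generated by the forms in $\cF_0$.

Lemma \ref{lem3-6} does not allow every exchange between pairs of equal weight.
The next lemma makes up for this.

\begin{lemma}\label{lem3-7}
For $0\leq i\leq s$ and $H=H_{\pm i}$ we have $Y^H=Q^H+\Tr_{Z_i}^HY^{Z_i}$.
\end{lemma}

\begin{proof}
For $i=0$, Nakayama's lemma gives $Y^G=Q^G$.
Let $i\geq1$ and $\nu=1+x+\cdots+x^{2^i-1}$. We first show that
\begin{equation}\label{eqnu}
\xi\in Y^{Z_i},\ \ \nu\xi\in2Y\quad\Longrightarrow\quad
\xi\in(1-x)Y^{Z_i}+Y^{Z_{i-1}}.
\end{equation}
By Theorem \ref{th2-2} (ii), it is enough to check this with
$A[\langle x\rangle/Z_j]$ in place of $Y$. For $j<i$ it is trivial.
For $j\geq i$, the $Z_i$-invariants are free of rank one over
$A[x]/(x^{2^i}-1)$. The hypothesis then says that $\xi$ has even augmentation,
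so $\xi$ lies in the ideal $(1-x,\,1+x^{2^{i-1}})$. This proves \eqref{eqnu}.

By symmetry we may take $H=H_i$. Let $\lambda\in Y^H$.
The symbol of $(H,\lambda)$ is a sum of symbols of pairs of $\cF_0$ whose
subgroups come no later than $H_{-i}$ in \eqref{eqlist}.
Each of these subgroups lies in $H_i$ or in $H_{-i}$.
Taking traces, we find $q\in Q^{H_i}$ and $q'\in Q^{H_{-i}}$ with
$\nu(\lambda-q-q')\in2Y$, because $\Tr_{H_{\pm i}}^G=\nu$.
By \eqref{eqnu}, there is $\eta\in Y^{Z_i}$ with $\lambda-q-q'=(1-x)\eta$ in
the lattice $Y^{Z_i}/Y^{Z_{i-1}}$. In that lattice we therefore have
\[
\lambda-q-(1+y)\eta=q'-(1+xy)y\eta.
\]
The left side is fixed by $y$ and the right side by $xy$, so both are fixed
by $x$. But $x^{2^{i-1}}$ acts as $-1$, so both are zero.
Thus $\lambda-q-(1+y)\eta\in Y^{H_{i-1}}$, and the lemma follows by induction
on $i$.
\end{proof}

\begin{proposition}\label{prop3-8}
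For every surjection $f$ from $\cN$ to a permutation $A[G]$-lattice, we have
$\Ker f\succeq\Ker f_{\cF_0}$.
\end{proposition}

\begin{proof}
Write $f=f_\cF$. By \eqref{eqperm} we may enlarge $\cF$ to a frame.

Suppose that a frame $\cF'$ arises from $\cF$ by replacing one pair with
another. On the common kernel of the remaining pairs, the old pair and the new
pair have the same nonzero symbol. So $\Ker f_\cF\succeq\Ker f_{\cF'}$ whenever
one of the three conditions of Lemma \ref{lem3-6} holds.

By case (iii) of that lemma, we may assume that no replacement increases the
weight. Let $U_w$ be the span of the symbols of all pairs of weight at least
$w$. Then, for every $w$, the pairs of $\cF$ of weight at least $w$ give a
basis of $U_w$. The same holds for $\cF_0$ by construction.
So $\cF$ and $\cF_0$ have the same total weight, and this is the maximum over
all frames.

We now replace the pairs of $\cF$, one at a time, by pairs of the same weight
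whose forms lie in $Q$. Take $(H,\lambda)\in\cF$. After conjugation, $H$ occurs
in \eqref{eqlist}. Let $\omega:U\to\bF_2$ be the coordinate of this pair with
respect to the basis given by $\cF$.

If $H=H_{\pm i}$, write $\lambda=q+\Tr_{Z_i}^H\eta$ as in Lemma \ref{lem3-7}.
The pair $(Z_i,\eta)$ has larger weight, so $\omega$ kills its symbol by
maximality. Hence $(H,\lambda)$ can be replaced by $(H,q)$, and case (i)
applies.

If $H=Z_i$, the symbol of $(H,\lambda)$ is a sum of symbols of pairs of $\cF_0$
of at least the same weight. One of them has $\omega=1$, and by maximality its
weight equals that of $(H,\lambda)$. We substitute it, and case (ii) applies.

At the end all the forms of $\cF$ lie in $Q$, so
$\Ker f_\cF\supset\Ker f_{\cF_0}$. These are pure sublattices of the same rank,
hence equal.
\end{proof}

\begin{proposition}\label{prop3-9}
Let $M_1$ and $M_2$ be principal $G$-lattices with
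$\cB(T_{M_1})\simeq\cB(T_{M_2})$ and $r=\rank M_1-\rank M_2\geq0$.
Then $T_{M_1}\approx T_{M_2}\times\bG_m^{\,r}$.
\end{proposition}

\begin{proof}
Take flabby resolutions $0\to M_i\to P_i\to F_i\to0$. Take also exact sequences
$0\to F_i\to E_i\to P_i'\to0$ with $E_i$ coflabby and $P_i'$ permutation.
Each $E_i$ is flabby as well, hence invertible by Theorem \ref{th2-2} (iii).
So, in the category of additive contravariant functors on permutation lattices,
the two middle terms of
\[
0\to\Hom_G(-,F_i)\to\Hom_G(-,E_i)\to\Hom_G(-,P_i')\to\cB(T_{M_i})\to0
\]
are projective. Apply Schanuel's lemma and evaluate at $\bZ[G]$. This gives
\[
F_1\oplus E_2\oplus P_1'\simeq F_2\oplus E_1\oplus P_2'.
\]

The modules $\bZ_2[G/H]$ are indecomposable, so $E_i\otimes\bZ_2$ is
permutation by the Krull--Schmidt theorem. Then $E_i\otimes A$ is permutation
too, because $A[G]$-lattices with isomorphic completions are isomorphic.
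After adding permutation summands to the resolutions, we may thus identify
$F_1\otimes A$ with $F_2\otimes A$.

The fibre product of $P_1\otimes A$ and $P_2\otimes A$ over this lattice
contains each $M_i\otimes A$ with permutation cokernel.
By Theorem \ref{th2-2} (i), it embeds with permutation cokernel in the
localization $\cN$ of a coflabby lattice. Extensions of permutation lattices
split, so both quotients $\cN/(M_i\otimes A)$ are permutation.
Proposition \ref{prop3-8} gives $M_i\otimes A\succeq\Ker f_{\cF_0}$ for
$i=1,2$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
We return to arbitrary $n$. Clearly (i) implies (ii), and (ii) implies (iii) by
Theorem \ref{th2-1}. Assume (iii). By Proposition \ref{prop3-3} (i),
\[
T\approx T_0\times\Theta,\qquad T'\approx T_0'\times\Theta',
\]
where $T_0$ and $T_0'$ are principal tori split by $L^C$, and $\Theta$ and
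$\Theta'$ are products of tori $\Theta_d$ with $d\in\Delta$.
These products are stably rational, so $\cB(T_0)\simeq\cB(T_0')$.
Restricting to permutation $G/C$-lattices gives the same isomorphism for the
group $G/C$. By Proposition \ref{prop3-9}, after possibly interchanging $T$ and
$T'$, we have $T_0\approx T_0'\times\bG_m^{\,r}$.

In case (b) we have $r=0$ and $\Theta=\Theta'$.
In cases (a) and (c), both $\Theta$ and $\Theta'$ are rational, by
Proposition \ref{prop3-3} (ii) and Lemma \ref{lem3-2} (i) respectively, and
$\dim\Theta'=\dim\Theta+r$. In each case $T\approx T'$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1-2} and \ref{cor1-3}]
Corollary \ref{cor1-2} follows from Theorem \ref{mainth} (a) and
Proposition \ref{prop3-3}. For the displayed formula, note that the character
lattice of $R^{(1)}_{K/k}(\bG_m)$ is $M=\bZ[x]/(1+x+\cdots+x^{n-1})$, and that
$M^{(2)}=\bZ[x]/(1+x+\cdots+x^{2^s-1})$ is the one of $R^{(1)}_{K_0/k}(\bG_m)$.

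A stably rational torus $T$ is principal and has $\cB(T)=0$.
Conversely, these two conditions give
$T\approx\bG_m^{\,r}\times\prod_{d\in\Delta}\Theta_d^{\,r_d(T)}$ by
Propositions \ref{prop3-3} and \ref{prop3-9}.
Corollary \ref{cor1-3} now follows from Lemma \ref{lem3-2} (i).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: the Brauer systems and the proof of
Theorem \ref{th1-4}}\label{seApp}

By Proposition \ref{prop3-3} (i) and Lemma \ref{lem3-2} (i), it suffices to
prove Theorem \ref{th1-4} for $n=2^s$, and to show that the $a_j$ are stable
birational invariants. So let $n=2^s$.
A \emph{system} will mean an additive contravariant functor from permutation
$G$-lattices to finite abelian groups which vanishes on $\bZ[G/H]$ for every
cyclic $H$. Each $\cB(T)$ is a system, by the periodicity of the cohomology of
cyclic groups.

\begin{lemma}\label{lem4-1}
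Every system $B$ is the Brauer system of a principal torus.
If $e(B)$ is the least dimension of such a torus, then
$e(B\oplus B')=e(B)+e(B')$.
\end{lemma}

\begin{proof}
Choose a presentation $\Hom_G(-,P_1)\to\Hom_G(-,P_0)\to B\to0$ with $P_0$ and
$P_1$ permutation. Since $B(\bZ[G])=0$, the map $P_1\to P_0$ is onto.
Its kernel $F$ satisfies $\Ext^1_G(-,F)\simeq B$.

For $H\leq G$, the group $H^1(H,F^\circ)$ embeds in $H^2(H,P_0^\circ)$.
The latter is a sum of character groups of subgroups, so its elements are
detected on cyclic subgroups. For cyclic $H$, the group $H^1(H,F^\circ)$ is
dual to $\widehat H^{-1}(H,F)\simeq H^1(H,F)=0$. Hence $F$ is flabby.
The kernel $M$ of a surjection $\bZ[G]^r\to F$ is principal by
Lemma \ref{lem2-4}, and $\cB(T_M)\simeq B$.

For a coflabby lattice $N$, let $e(N)$ be its rank minus the maximal total
weight of a frame on $N\otimes A$. That weight is $\sum_{w\geq1}\dim U_w$.
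So $e$ is additive, and it vanishes on permutation lattices.
Suppose that $M$ embeds in coflabby lattices $N$ and $N'$ with permutation
cokernels $P$ and $P'$. The pushout gives $N\oplus P'\simeq N'\oplus P$, so
$e(N)=e(N')$, and the same argument works over $A$.
By the proof of Proposition \ref{prop3-9}, every principal torus with Brauer
system $\cB(T_M)$ has dimension at least $e(N)$, and a model of
$\Ker f_{\cF_0}$ attains this bound. Thus $e(B)=e(N)$, which is additive.
\end{proof}

\begin{lemma}\label{lem4-2}
Every system is, uniquely up to isomorphism, a direct sum of indecomposable
systems. There are exactly $4^s-2s-1$ of these.
\end{lemma}

\begin{proof}
For $s=0$ every system is zero, so let $s\geq1$.
Systems are functors on the quotient of the category of permutation lattices by
the maps which factor through sums of $\bZ[G/H]$ with $H$ cyclic.
The transitive $G$-sets with non-cyclic stabilizers are
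$X_i=G/H_i=\bZ/2^{|i|}$ for $|i|<s$.

The group $\Hom_G(\bZ[X_i],\bZ[X_j])$ has a basis indexed by the orbits $G/S$
in $X_i\times X_j$. The basis element of $G/S$ factors through $\bZ[G/S]$, and
twice this element factors through $\bZ[G/(S\cap\langle x\rangle)]$.
We count the orbits with non-cyclic $S$. It follows that, in the quotient
category, the morphisms from $X_i$ to $X_j$ form an $\bF_2$-space of dimension
at most $0$, $1$ or $2$, according as $ij<0$, $ij=0$ or $ij>0$.

For $0<i<s$, let $p_i:\bZ[X_i]\to\bZ[X_{i-1}]$ be the projection.
Let $t_i:\bZ[X_{i-1}]\to\bZ[X_i]$ send $a$ to the sum of the two points above
$a$ if $i=1$, and above $a+2^{i-2}$ if $i\geq2$.
Define $p_{-i}$ and $t_{-i}$ by the same formulas.

Let $V=H_{s-1}$. The Brauer construction $\bZ[X]\mapsto\bF_2[X^V]$, which
restricts matrices to the fixed points and reduces them modulo $2$, is a
functor on the quotient category. For $i>0$ the space $\bF_2[X_i^V]$ has the
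basis $u_i=[0]$, $v_i=[0]+[2^{i-1}]$. Let $u_0=v_0$ be the point of $X_0$.
The maps $p_i$ and $t_i$ act by
\[
u_{s-1}\xrightarrow{p_{s-1}}\cdots\xrightarrow{p_2}u_1\xrightarrow{p_1}
u_0=v_0\xrightarrow{t_1}v_1\xrightarrow{t_2}\cdots\xrightarrow{t_{s-1}}v_{s-1},
\]
and kill the other basis vectors.

So the subpaths of $\gamma_+=t_{s-1}\cdots t_1p_1\cdots p_{s-1}$, including the
trivial ones, are linearly independent. They attain the above bounds for
$i,j\geq0$. Hence the Brauer construction is faithful on these objects, and
every other path in the $p_i$ and $t_i$ with $i>0$ is zero.
The same holds on the negative side, with a path $\gamma_-$.
A path which visits both sides is zero, by the bound for $ij<0$.

Thus systems are the finite modules over the $\bF_2$-algebra of the quiver with
arrows $p_{\pm i},t_{\pm i}$ in which the nonzero paths are exactly the
subpaths of $\gamma_+$ and $\gamma_-$. This gives the first assertion.
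The algebra is a string algebra. By Butler and Ringel \cite[Section 3]{BR87}
(see \cite{CB18} for arbitrary fields), if it has no bands, its indecomposable
modules correspond to the strings up to reversal. A string is a reduced walk,
in arrows and their formal inverses, which contains no zero path and no inverse
of one.

We have $p_it_i=0$ for all $i$, and $t_ip_i=0$ for $|i|\geq2$.
So a string can turn back only at the vertex $0$. In particular there are no
bands. A string which avoids $0$ is monotone, with two choices at each step.
The number of these strings is
\[
2\sum_{1\leq i\leq j<s}2^{j-i}=2(2^s-s-1).
\]
A string through $0$ consists of two monotone arms, possibly empty.
One arm starts along $p_1$ or $t_{-1}$, and the other along $t_1$ or $p_{-1}$.
There are $1+2+\cdots+2^{s-1}=2^s-1$ choices for each arm.
The total is $(2^s-1)^2+2(2^s-s-1)=4^s-2s-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1-4}]
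Let $B_j$ be the indecomposable systems. Choose principal tori $S_j$ with
$\cB(S_j)\simeq B_j$ and $\dim S_j=e(B_j)$.
Given a principal torus $T$, write $\cB(T)\simeq\bigoplus_jB_j^{\oplus a_j}$.
By Lemma \ref{lem4-1}, the torus $\prod_jS_j^{\,a_j}$ has dimension
$e(\cB(T))\leq\dim T$. So $T\approx\prod_jS_j^{\,a_j}\times\bG_m^{\,a}$ by
Proposition \ref{prop3-9}.
In any such expression the $a_j$ are determined by the stable birational
invariant $\cB(T)$, and then $a$ is determined by $\dim T$.
\end{proof}

\end{document}
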